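\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Measurable Sensitivity and Rigid Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of James, Koberda, Lindsey, Silva
and Speh that an ergodic, finite measure-preserving, measurably
sensitive transformation is lightly mixing up to a finite period. The
proof uses one rearrangement of the unit interval and Poincar\'e
recurrence, and needs neither eigenfunctions nor weak mixing. Its first
step also recovers their results on eigenvalues and on infinite
invariant measures, and extends the theorem to conservative nonsingular
transformations.
\end{abstract}

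\maketitle

\section{Introduction}

A map of a metric space depends sensitively on initial conditions, in
the sense of Guckenheimer \cite{Guckenheimer}, when each ball, however
small, is at some time stretched beyond a fixed size. Abraham, Biau and
Cadre \cite{ABC} considered the stronger requirement that this happen at
all sufficiently large times. James, Koberda, Lindsey, Silva and Speh
\cite{JKLSS} turned the stronger requirement into an isomorphism
invariant, called measurable sensitivity, and related it to light
mixing. A transformation $T$ of a finite measure space is
\textbf{lightly mixing} if
$\liminf_{n\to\infty}\mu(A\cap T^{-n}D)>0$ whenever $A$ and $D$ have
positive measure. Their main theorem \cite[Theorem 4.6]{JKLSS} says that
if $T$ is ergodic, finite measure-preserving and measurably sensitive,
then the space splits into $n$ pieces on each of which $T^n$ is lightly
mixing. (We follow the numbering and terminology of the arXiv version;
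the journal version calls the property \emph{strong} measurable
sensitivity.) Other measurable forms of sensitivity were later
classified in \cite{GILIS} and \cite{HMS}, but we know of no other proof
of this theorem.

The argument in \cite{JKLSS} builds four metrics. The first excludes
irrational eigenvalues and the second excludes infinitely many rational
ones; this yields pieces on which a power of $T$ is weakly mixing. The
third shows that sensitivity passes to the pieces, and the fourth, with
the help of convergence along sets of density one, upgrades weak mixing
to light mixing. The argument below uses sensitivity once, and finds the
pieces and their light mixing at the same time.

In Section~\ref{S:traps} we define traps, the sets to which a set of
positive measure is confined infinitely often, and show that measurable
sensitivity bounds their measure from below. In Section~\ref{S:finite}
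we show that every trap then contains a rigid set, and deduce the
theorem. These two sections are the whole proof; they assume only
Poincar\'e recurrence and the isomorphism theorem for Lebesgue spaces.
Section~\ref{S:nonsingular} collects three further consequences of the
bound on traps.

All measure spaces are non-atomic Lebesgue spaces, finite or
$\sigma$-finite. Sets are measurable, and relations between them hold
modulo null sets. Transformations need not be invertible, and $T$ is
\textbf{nonsingular} if $T^{-1}A$ is null exactly when $A$ is. A metric
is \textbf{good} if no nonempty open set is null.

\begin{definition}[\cite{JKLSS}]
A nonsingular system $(X,\mu,T)$ is \textbf{measurably sensitive} if,
for each isomorphic system $(X_1,\mu_1,T_1)$ and each good metric $d$ on
$X_1$, some $\delta>0$ has the following property: given $x\in X_1$ and
$\varepsilon>0$,
\[
\mu_1\{y: d(x,y)<\varepsilon,\ d(T_1^nx,T_1^ny)>\delta\}>0
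\]
for all sufficiently large $n$. We call $\delta$ a sensitivity constant.
\end{definition}

We apply this definition only to $(0,1)$ with Lebesgue measure and the
Euclidean metric, so the regularity assumptions made in \cite{JKLSS} are
satisfied automatically.

\subsection{Acknowledgements}
Three devices are adapted from \cite{JKLSS}: defeating sensitivity by
packing sets into short intervals, discarding a summable sequence of
errors (Lemma 4.1 there), and intersecting a set repeatedly with its own
preimages (Lemma 4.3 there). In \cite{JKLSS} the last device is driven
by weak mixing. Here it is run with arbitrary return times, as in the
usual construction of IP-sets of return times \cite{Furstenberg}, and
the point is that the limit set is rigid. The algebra of sets that are
rigid along a sequence goes back to Walters \cite{Walters}; see also
Furstenberg and Weiss \cite{FW}. Rapidly shrinking sets are made
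disjoint by Adams \cite{Adams} in much the same way as in
Lemma~\ref{L:traps}. No result from these works is assumed.

\section{Traps and Measurable Sensitivity}\label{S:traps}

\begin{definition}
Let $T$ be a nonsingular transformation of a probability space
$(X,\mu)$. A set $B$ is a \textbf{trap} if there is a set $A$ of
positive measure with
\[
\liminf_{n\to\infty}\mu(A\setminus T^{-n}B)=0.
\]
\end{definition}

\begin{lemma}\label{L:traps}
If a nonsingular transformation $T$ of a probability space is measurably
sensitive, then there is $c>0$ such that every trap has measure at least
$c$.
\end{lemma}

\begin{proof}
Given a trap $B$ and a set $A$ as in the definition, take an infinite
$S\subset\mathbb N$ with
$\sum_{n\in S}\mu(A\setminus T^{-n}B)<\mu(A)$. Then
$\bigcap_{n\in S}T^{-n}B$ has positive measure, and so has subsets of
arbitrarily small positive measure.

Suppose there are traps of arbitrarily small measure. We can then choose
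inductively sets $A_i,B_i$ and infinite sets $S_i\subset\mathbb N$, for
$i\ge1$, such that
\[
\mu(A_i)>0,\qquad A_i\subset\bigcap_{n\in S_i}T^{-n}B_i,\qquad
\mu(A_{i+1}\cup B_{i+1})\le\tfrac13\mu(A_i).
\]
Put $V_i=\bigcup_{j>i}(A_j\cup B_j)$. Then
$\mu(V_i)\le\frac12\mu(A_i)\to0$, so the chain
\[
X\supset A_1\cup V_1\supset V_1\supset A_2\cup V_2\supset V_2\supset\cdots
\]
decreases to a null set. Map each non-null difference of consecutive
terms isomorphically onto an interval of the same measure, placing the
intervals side by side from right to left. We may thus assume that
$X=(0,1)$, that $\mu$ is Lebesgue measure, and that each set $E$ in the
chain is the interval $(0,\mu(E))$.

The Euclidean metric is good, so it has a sensitivity constant $\delta$.
Fix $i\ge2$ with $\mu(V_{i-1})<\delta$. Then
$B_i\subset V_{i-1}\subset(0,\delta)$, while $A_i\setminus V_i$ is a
nonempty open interval $I$. Hence almost every $y\in I$ satisfies
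$T^ny\in(0,\delta)$ for all $n\in S_i$. Let $x$ be one such point, and
let $(x-\varepsilon,x+\varepsilon)\subset I$. For each of the infinitely
many $n\in S_i$ we have $|T^nx-T^ny|<\delta$ for almost every $y$ within
$\varepsilon$ of $x$. This contradicts the choice of $\delta$.
\end{proof}

\section{Rigid Sets and Finite Measure-preserving Transformations}
\label{S:finite}

In this section $T$ preserves a finite measure $\mu$, normalized so that
$\mu(X)=1$. For a sequence $\mathbf m$ of positive integers
$m_1<m_2<\cdots$, the sets \textbf{rigid along $\mathbf m$} are the
members of
\[
\mathcal R(\mathbf m)=\{E:\mu(E\,\triangle\,T^{-m_k}E)\to0\}.
\]
This family is closed under complements, finite unions and $T^{-1}$.
Each of its non-null members $E$ is a trap, as one sees by taking $A=E$.

\begin{lemma}\label{L:rigid}
Suppose every trap has measure at least $c>0$. Then every trap contains
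a non-null set that is rigid along some sequence.
\end{lemma}

\begin{proof}
Let $B_0$ be a trap, with $\mu(A_0)>0$ and
$\liminf_n\mu(A_0\setminus T^{-n}B_0)=0$. Define
\[
A_k=A_{k-1}\cap T^{-m_k}A_{k-1},\qquad
B_k=B_{k-1}\cap T^{-m_k}B_{k-1},
\]
where $m_1<m_2<\cdots$ are chosen by Poincar\'e recurrence so that
$\mu(A_k)>0$. The set $A_k\setminus T^{-n}B_k$ is covered by
$A_{k-1}\setminus T^{-n}B_{k-1}$ and its preimage under $T^{m_k}$, so
\[
\mu(A_k\setminus T^{-n}B_k)\le2^k\mu(A_0\setminus T^{-n}B_0)
\qquad\text{for all }n.
\]
Thus every $B_k$ is a trap, and the decreasing intersection
$K=\bigcap_kB_k$ has measure at least $c$. Both $K$ and $T^{-m_k}K$ are
subsets of $T^{-m_k}B_{k-1}$ of measure $\mu(K)$. Therefore
\[
\mu(K\,\triangle\,T^{-m_k}K)\le2\bigl(\mu(B_{k-1})-\mu(K)\bigr)\to0.
\qedhere
\]
\end{proof}

\begin{theorem}\label{T:main}
Let $T$ be ergodic, finite measure-preserving and measurably sensitive.
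Then for some $n\ge1$ there is a partition of $X$, modulo null sets,
into $n$ sets of positive measure, each invariant under $T^n$, such that
$T^n$ is lightly mixing on each of them.
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{L:traps}. For any $\mathbf m$, the non-null
members of the algebra $\mathcal R(\mathbf m)$ have measure at least
$c$. So this algebra is finite modulo null sets, with
$n(\mathbf m)\le1/c$ atoms. Since $T^{-1}$ preserves measure, it maps
the algebra injectively into itself; hence it is an automorphism and
permutes the atoms. By ergodicity they form a single cycle. Each atom
therefore has measure $1/n(\mathbf m)$ and is invariant under
$T^{n(\mathbf m)}$.

Choose $\mathbf m$ so that $n=n(\mathbf m)$ is as large as possible. By
Lemma~\ref{L:rigid}, every trap contains an atom of some
$\mathcal R(\mathbf m')$, so every trap has measure at least $1/n$.

Let $P$ be an atom of $\mathcal R(\mathbf m)$, and let $A,D\subset P$
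have positive measure. Then $\mu(P\setminus D)<1/n$, so $P\setminus D$
is not a trap. As $A\subset P=T^{-kn}P$ for all $k$, we get
\[
\liminf_{k\to\infty}\mu(A\cap T^{-kn}D)
=\liminf_{k\to\infty}\mu\bigl(A\setminus T^{-kn}(P\setminus D)\bigr)>0.
\]
The atoms of $\mathcal R(\mathbf m)$ form the required partition.
\end{proof}

\section{Nonsingular Transformations and Infinite Measure Spaces}
\label{S:nonsingular}

Lemma~\ref{L:traps} did not require an invariant measure, and it has
some other quick consequences. As in \cite{JKLSS}, isomorphisms of
nonsingular systems are only required to respect null sets, so
measurable sensitivity survives passage to an equivalent probability
measure. The first two propositions are Corollary 3.4 and
Proposition 5.1 of \cite{JKLSS}, except that the first no longer assumes
ergodicity.

\begin{proposition}
A nonsingular, measurably sensitive transformation has only finitely
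many $L^\infty$ eigenvalues.
\end{proposition}

\begin{proof}
Assume $\mu(X)=1$, take $c$ from Lemma~\ref{L:traps}, and let
$f\circ T=\lambda f$ with $0\ne f\in L^\infty$. Let
$Z\subset\mathbb C$ be the essential range of $f$, a compact set with a
nonzero point. By nonsingularity $f\circ T$ has the same essential
range, so $\lambda Z=Z$ and $|\lambda|=1$. Choose $n_k\to\infty$ with
$\lambda^{n_k}\to1$. Then $f\circ T^{n_k}\to f$ almost everywhere, so
for each open set $U$ meeting $Z$ the set $f^{-1}U$ is a trap, with
$A=f^{-1}U$. Hence $Z$ has at most $1/c$ points, and $\lambda$ is a root
of unity of order at most $1/c$.
\end{proof}

\begin{proposition}
An ergodic transformation preserving an infinite measure $\mu$ is not
measurably sensitive.
\end{proposition}

\begin{proof}
Let $\nu$ be a probability measure equivalent to $\mu$, and let $A$ and
$D$ have finite positive $\mu$-measure. The only invariant function in
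$L^2(\mu)$ is $0$, so by the mean ergodic theorem the averages of
$\mu(A\cap T^{-n}D)$ tend to $0$. By absolute continuity,
$\liminf_n\nu(A\cap T^{-n}D)=0$; that is, $X\setminus D$ is a trap for
$\nu$. Since $\nu(X\setminus D)$ can be made arbitrarily small,
Lemma~\ref{L:traps} completes the proof.
\end{proof}

Finally, invariance of the measure in Theorem~\ref{T:main} can be
weakened to conservativity, which is necessary for the conclusion. For
this we quote a classical criterion \cite[\S3.4]{Krengel}: a nonsingular
transformation of a probability space has an equivalent invariant
probability measure if and only if $\inf_n\mu(T^{-n}D)>0$ for every set
$D$ of positive measure.

\begin{proposition}
Let $T$ be a conservative, ergodic, nonsingular, measurably sensitive
transformation of a probability space. Then $T$ preserves an equivalent
probability measure, and the conclusion of Theorem~\ref{T:main} holds
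for $T$.
\end{proposition}

\begin{proof}
If there is no such measure, then $\mu(T^{-n}D)\to0$ along a subsequence
for some non-null $D$. Put $D_r=\bigcup_{j=0}^rT^{-j}D$. Since each
$\mu\circ T^{-j}$ is absolutely continuous with respect to $\mu$, also
$\mu(T^{-n}D_r)\to0$ along that subsequence, so $X\setminus D_r$ is a
trap. Conservativity and ergodicity give $\mu(X\setminus D_r)\to0$,
contrary to Lemma~\ref{L:traps}. Now apply Theorem~\ref{T:main} to the
invariant measure; by absolute continuity, light mixing is the same
condition for any two equivalent finite measures.
\end{proof}

\end{document}
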